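\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title{Real algebraic knots of degree linear in the crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the rational degree of an arbitrary knot in $\R P^3$ by its number of crossings. A knot with a diagram with $c$ crossings has a rational parametrization of degree at most $\frac74c+O(\sqrt c)$, and of degree at most $\frac74c+4$ if the diagram is affine. Linear growth is optimal, since some such knots need degree greater than $\frac29c$. The parametrizations are written down explicitly from drawings with horizontal and vertical segments.
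\end{abstract}

\maketitle

\section{Introduction}

The complexity of a knot in $\R P^3$ can be measured by the number of crossings needed to draw it, or by the degree of the polynomials needed to parametrize it. In this paper we bound the second quantity in terms of the first.

Following Bj\"orklund \cite{Bj}, a {\em rational parametrization} of degree $d$ is a smooth embedding $P:\C P^1\to\C P^3$ given by four real forms of degree $d$. The {\em rational degree} of a smooth knot $K\subset\R P^3$ is the least $d$ for which $K$ is isotopic to $P(\R P^1)$ for such a $P$. Bj\"orklund proved that irreducible knots with at most four crossings have rational degree at most $6$, by constructing the knots in the tables one at a time. We give a bound for all knots, irreducible or not.

\begin{theorem}\label{main}
Let $K\subset\R P^3$ be a knot which has a diagram in $\R P^2$ with $c$ crossings. Then the rational degree of $K$ is at most
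$$\tfrac74c+11\sqrt c+12.$$
If some one-sided simple closed curve in $\R P^2$ avoids the crossings and meets the diagram transversally in $r$ points, then the rational degree is at most $\frac74c+\frac{15}2r+4$. In particular, a knot in $\R^3$ with crossing number $c$ has rational degree at most $\frac74c+4$.
\end{theorem}

Theorem \ref{main} is proved in Section 4. The next result, proved in Section 5, shows that its order of growth is the right one.

\begin{theorem}\label{lower}
For every $c$ there is a knot in $\R^3$ with at most $c$ crossings whose rational degree is greater than $\frac29c$.
\end{theorem}

For diagrams with few maxima the coefficient of $c$ can be lowered to $1$.

\begin{theorem}\label{bridge}
Suppose that $K$ has a diagram in $\R^2$ with $c$ crossings on which one coordinate is a Morse function with $b$ local maxima. Then the rational degree of $K$ is at most $c+3b+1$. In particular, a two-bridge knot with crossing number $c$ has rational degree at most $c+7$.
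\end{theorem}

Theorem \ref{bridge} is also proved in Section 4. We do not determine the optimal coefficient in Theorem \ref{main}, and for $c\leq4$ the bound of \cite{Bj} is sharper than ours; see Remark \ref{open}.

Mikhalkin and Orevkov \cite{MO} classified the rational knots of degree at most $6$. D'Mello and Mishra \cite{DM} used Bj\"orklund's gluing operation to bound the degree for pretzel knots, and for general knots in terms of pure braid words and polygonal presentations; see also \cite{DG}. Koseleff and Pecker \cite{KP} parametrized two-bridge knots by polynomials of degrees $(3,d_1,d_2)$ with $d_1+d_2=3c$.

The best general bound in terms of $c$ that we can extract from the literature is $2c$, for nontrivial knots in $\R^3$. Even-Zohar, Hass, Linial and Nowik \cite{EHLN} showed that such a knot has a petal diagram in the sense of \cite{Ad} with $p\leq 2c-1$ petals. The rose $(\cos p\theta\cos\theta,\cos p\theta\sin\theta)$ is a rational curve of degree $p+1$, and the $p$ heights over its center can be interpolated without raising the degree. Theorem \ref{main} improves on this for $c>16$, and it also covers knots which do not lie in a ball.

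\section{Preliminaries}

In this section we fix coordinates, recall some facts about diagrams and plane graphs, and describe the drawings from which our knots are built.

\subsection{Projective spaces}
We project $\R P^3$ from $Q=(0{:}0{:}0{:}1)$ to $\R P^2$ by forgetting $x_3$, and put
$$u=x_1/x_0,\qquad v=x_2/x_0,\qquad h=x_3/x_0 .$$
Over the affine $(u,v)$-plane, the strand with the larger $h$ is the overpass. The lines $v=\mathrm{const}$ meet at $O=(0{:}1{:}0)$, and we write $\hat O=(0{:}1{:}0{:}0)$. On $\R P^1$ we use an affine parameter $t$.

The quadruples of forms of degree $d$ which do not embed $\C P^1$ lie in a proper subvariety. So if four real forms of degree $d$ give a smooth embedding of $\R P^1$, a small perturbation is a rational parametrization of degree $d$ of an isotopic knot. We may therefore ignore non-real points.

\subsection{Knot diagrams in $\R P^3$}
For diagrams in $\R P^2$ we refer to \cite{Dr}. Suppose a one-sided simple closed curve meets a diagram in $r$ points. Cutting along it gives a tangle diagram in a disk with $2r$ ends. The diagram is recovered by joining the $i$th end to the $(r+i)$th end by disjoint arcs in a M\"obius band.

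\begin{lemma}\label{short}
For a diagram with $c$ crossings the curve can be chosen with $r\leq\sqrt{2c}+1$.
\end{lemma}

\begin{proof}
Consider a graph in $\R P^2$ in which all vertices have even degree. By a theorem of Lins \cite{Li}, the least number $r$ of intersections of the graph with a one-sided closed curve avoiding the vertices equals the largest number of edge-disjoint one-sided circuits in the graph. A minimizing curve may be taken simple. Any two of the circuits share a vertex, and a crossing lies on at most two of them. Hence $r(r-1)/2\leq c$.
\end{proof}

A knot diagram in $S^2$ with at least two crossings is {\em prime} if every circle meeting it in exactly two points has all crossings on one side. Cutting one edge gives a {\em long prime diagram}, which we draw in a rectangle with one end on the bottom and one on the top. We call a tangle diagram {\em locally trivial} if no circle meeting it in exactly two points encloses a crossing. An edge of a tangle diagram is {\em inner} if both its endpoints are crossings.

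\subsection{Two theorems on graphs}
The first is due to Tamassia \cite{Ta}. Let a connected plane graph with degrees at most $4$ be given. Assign to each corner a positive multiple of $\pi/2$, with sum $2\pi$ at each vertex, and to each edge a sequence of left and right bends. Suppose that the total turning is $2\pi$ around each bounded face and $-2\pi$ around the outer face. Then the graph has a plane drawing by horizontal and vertical segments with these angles and bends.

The second is the feasibility theorem for flows \cite{Ga}. Let a graph have nonnegative integer capacities on its edges, and integer demands $\delta$ with sum zero on its vertices. An integer flow meeting the demands exists if, for each set $S$ of vertices, $|\delta(S)|$ is at most the total capacity of the edges leaving $S$. For a connected graph it suffices to check those $S$ for which both $S$ and its complement are connected.

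\subsection{Orthogonal diagrams}\label{ortho}
An {\em orthogonal diagram} $D$ is an oriented path $C_0R_1C_1\cdots R_nC_n$ in the $(u,y)$-plane with the following properties.
\begin{itemize}
\item The {\em column} $C_j$ is a nondegenerate interval on a line $u=u_j$, with $u_j\neq u_{j-1}$. The column $C_0$ comes up from $y=-\infty$, and $C_n$ goes down to $y=-\infty$.
\item The {\em row} $R_j$ lies on a line $y=y_j<0$. It is either the segment from $u_{j-1}$ to $u_j$ (a {\em finite} row) or the complementary part of the line, traversed through infinity (an {\em infinite} row).
\item The only self intersections are crossings of a row and a column at interior points of both. An overpass is chosen at each crossing.
\item No infinite row is a maximum. Here a row is a {\em maximum} if both adjacent columns lie below it, and a {\em minimum} if both lie above it.
\end{itemize}
Maxima and minima alternate along $D$, beginning and ending with a maximum.

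Put $v=e^y$, so that $D$ lies in the half-plane $v>0$ of $\R P^2$. Close $D$ up by the finite segment from $(u_n,0)$ to $(u_0,0)$. The infinite rows pass through $O$ in distinct directions. We give them heights $x_3/x_1$ over $O$ which either increase or decrease with $y_j$. This defines two knots $K^+(D)$ and $K^-(D)$, which coincide if there is at most one infinite row.

The {\em weight} $w_j$ of $R_j$ is $2$ for a maximum, $0$ for an infinite row, and $1$ otherwise.

The path passes each crossing twice. Call the second passage {\em positive} if it is the overpass and {\em negative} otherwise. Whenever the sign of a second passage differs from that of the preceding second passage, mark a point just before it on the same row or column. These points are the {\em switches}. For a point $p$ of a column, let $w(p)$ be the total weight of the rows before $p$, and let $\sigma(p)$ be the number of switches after $p$. Put
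$$M(D)=\max_p\,\bigl(w(p)+\sigma(p)\bigr).$$

\section{Parametrizations of orthogonal diagrams}

In this section we prove the following theorem, on which both upper bounds rest.

\begin{theorem}\label{param}
If $D$ is an orthogonal diagram with $r$ infinite rows, then $K^+(D)$ and $K^-(D)$ have rational degree at most $M(D)+r+2$.
\end{theorem}

\subsection{Method of construction}
We place the zeros and poles of the coordinate functions at widely separated scales, as in patchworking and in the gluing of \cite{Bj}. The {\em positive half} $t>0$ of the curve will trace out $D$. Its height grows rapidly in absolute value, so each crossing is decided by the sign of $h$ at the second passage. Comparing a diagram with a descending one in this way is also the starting point of \cite{Ad,EHLN}.

The {\em negative half} $t<0$ is complicated, and the main task is to make it harmless. We do this by making $v$ odd, which separates the projections of the two halves, and by giving $x_3$ no negative roots.

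Let $\mu$ be the odd one of the numbers $M(D)$ and $M(D)+1$. The total weight of $D$ is at most $\mu$. Insert small steps, each a row of weight $1$, into the last column below all other rows and crossings, until the total weight equals $\mu$. This does not change $K^\pm(D)$, and $w(p)+\sigma(p)\leq\mu$ for all $p$. Let $N$ be the number of switches, and put
$$m=\mu+1-N\geq1,\qquad d=\mu+r+1 .$$

Put $s_1=y_1$ and $s_{j+1}=s_j+|y_{j+1}-y_j|$. Let $y(s)$ be the piecewise linear function with $y(s_j)=y_j$, with breaks only at the $s_j$, and with slope $1$ before $s_1$ and $-1$ after $s_n$. Thus $s$ runs through the columns at unit speed and equals $s_j$ on $R_j$. For a large number $\lambda$ put $a_j=\lambda^{s_j}$. Define
$$q_j(z)=\begin{cases}1+z^2&\text{if $R_j$ is a maximum,}\\ 1-z&\text{if $R_j$ is infinite,}\\ 1+z&\text{otherwise,}\end{cases}
\qquad\quad \varphi_j(z)=1-\frac1{q_j(z)} .$$
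As $z$ runs from $0$ to $\infty$, the function $u_{j-1}+(u_j-u_{j-1})\varphi_j(z)$ runs monotonically along $R_j$.

To the $i$th switch we associate a number $e_i>0$. If the switch lies on a column, at the parameter $s$, then $e_i=\lambda^s$. If it lies on $R_j$, at the point given by $z$, then $e_i=za_j$. Now put
\begin{align*}
x_0(t)&=\prod_{j=1}^n q_j(t/a_j),\\
u(t)&=u_0+\sum_{j=1}^n(u_j-u_{j-1})\varphi_j(t/a_j),\\
v(t)&=t\prod_{R_j\text{ minimum}}\bigl(1+t^2/a_j^2\bigr)\Big/\prod_{R_j\text{ maximum}}\bigl(1+t^2/a_j^2\bigr),\\
x_3(t)&=\pm\, t^m\prod_{i=1}^N(1-t/e_i)\prod_{R_j\text{ infinite}}(1-t/a_j),
\end{align*}
and $x_1=ux_0$, $x_2=vx_0$. The sign in $x_3$ is that of the earliest second passage, if there is one. All four $x_i$ are polynomials, and
$$\deg x_0=d-1,\qquad \deg x_1\leq d-1,\qquad \deg x_2=d-2,\qquad \deg x_3=d .$$
Let $P=(x_0{:}x_1{:}x_2{:}x_3)$, and let $\gamma=(x_0{:}x_1{:}x_2)$ be its projection. Then $P(\infty)=Q$ and $P(0)=(1{:}u_0{:}0{:}0)$. Also $P(a_j)=\hat O$ for each infinite row $R_j$.

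\subsection{Lemmas used in the proof of Theorem \ref{param}}
All estimates below are for $\lambda\to\infty$ and are uniform in $t$. We write $f\asymp g$ if $f/g$ lies between positive constants independent of $\lambda$ and $t$. Put $|t|=\lambda^s$. The {\em $j$th window} is the set of real $t$ for which $s_j$ is the nearest to $s$ among $s_1,\dots,s_n$. In this window put $z=t/a_j$. Directly from the formulas,
\begin{gather}
\log_\lambda|v(t)|=y(s)+o(1),\label{e1}\\
u(t)=u_{j-1}+(u_j-u_{j-1})\varphi_j(z)+E(t),\qquad E=o(1),\quad tE'=o(1),\label{e2}\\
\frac{tv'}{v}=\begin{cases}\pm\dfrac{1-z^2}{1+z^2}+o(1)&\text{if $R_j$ is a maximum or a minimum,}\\[2mm] \pm1+o(1)&\text{otherwise.}\end{cases}\label{e3}
\end{gather}
In \eqref{e2} the errors are bounded by a negative power of $\lambda$.

Let $s_i'$ be the parameter of the $i$th switch, write $\xi^+=\max(\xi,0)$, and put
$$H(s)=ms+\sum_{i=1}^N(s-s_i')^+-\sum_{j=1}^nw_j(s-s_j)^+ .$$
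At a generic point $p$ of a column, the slope of $H$ is $m+N-\sigma(p)-w(p)$. Since $m+N=\mu+1$,
\begin{equation}\label{slope}
H'(s)\geq1 .
\end{equation}

\begin{lemma}\label{norm}
For real $t$ we have $|(x_0,x_1,x_2)|\asymp\prod_j\max(1,|t|/a_j)^{\deg q_j}$. For $t<0$ the function $\rho=|(x_0,x_1,x_2)|/|x_3|$ satisfies $\rho(t)\asymp\lambda^{-H(s)}$.
\end{lemma}

\begin{proof}
In the $j$th window we have $|q_i(t/a_i)|\asymp\max(1,|t|/a_i)^{\deg q_i}$ for $i\neq j$. By \eqref{e2},
$$uq_j=(u_j+E)q_j-(u_j-u_{j-1}).$$
Since $u_j\neq u_{j-1}$, it follows that $|(q_j,uq_j)|\asymp\max(1,|q_j|)\asymp\max(1,|z|)^{\deg q_j}$. By \eqref{e1} we have $|x_2|\leq|x_0|$. This proves the first claim.

For $t<0$, each factor $1-t/e$ of $x_3$ is comparable to $\max(1,|t|/e)$. The factors belonging to infinite rows cancel in $\rho$, and the second claim follows.
\end{proof}

\begin{lemma}\label{local}
Fix $L>1$. For large $\lambda$, the map $\gamma$ is a smooth embedding on every interval of nonzero reals whose endpoints have ratio at most $L$.
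\end{lemma}

\begin{proof}
Suppose the interval contains a point with $\frac12\leq|t|/a_j\leq2$ for some $j$. Then $z$ stays in a fixed compact subset of a half-line, on which $\varphi_j$ is an embedding into $\R P^1$. By \eqref{e2}, $u=(x_0{:}x_1)$ is an embedding of the interval as well. If there is no such point, then $x_0\neq0$ on the interval, and $v'\neq0$ by \eqref{e3}.
\end{proof}

It follows that $P$ is an immersion of $\R P^1$. Indeed, at the two remaining points we have $v'(0)=1$, and $x_0/x_3$ has a simple zero at $\infty$.

\begin{lemma}\label{positive}
For large $\lambda$, the positive half of $P$ projects to a diagram isotopic to $D$, with the same overpasses.
\end{lemma}

\begin{proof}
Draw $\gamma(t)$, $t>0$, in the coordinates $(u,\log_\lambda v)$. By \eqref{e1} and \eqref{e2}, this path converges to $D$ after a monotone reparametrization. It follows $R_j$ while $t/a_j$ stays in a compact subset of $(0,\infty)$, and it follows $C_j$ between $a_j$ and $a_{j+1}$.

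Along a compact piece of the interior of a row, the path is a graph over the $u$-axis with slope tending to zero. Along a compact piece of the interior of a column, $tu'$ is bounded by a negative power of $\lambda$, while $t(\log_\lambda v)'=(\pm1+o(1))/\log\lambda$. So there the path is a graph over the vertical axis with slope tending to zero. Hence there is exactly one double point near each crossing of $D$, and it is transversal.

Near each corner $v$ is strictly monotone by \eqref{e3}, so the corners create no double points. Distinct infinite rows have distinct levels. The corresponding branches therefore meet only at $O$, where their directions $v(a_j)$ are ordered as the $y_j$. Thus the projection is isotopic to $D$.

For $t>0$ we have
$$h(t)=\pm\,t^m\prod_i(1-t/e_i)\Big/\prod_{R_j\text{ finite}}q_j(t/a_j).$$
So $h$ changes sign exactly at the switches, and at each second passage it has the sign of that passage. At any passage through a crossing the ratios $t/e_i$ are bounded away from $1$, so $|h|\asymp\lambda^{H(s)}$. One of the two passages through a crossing is interior to a column, so their parameters $s$ differ. By \eqref{slope}, $|h|$ is larger at the second passage. Hence the second passage is the overpass exactly when it is positive.
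\end{proof}

\begin{lemma}\label{negative}
For large $\lambda$, if $t_2<t_1<0$ and $\gamma(t_1)=\gamma(t_2)$, then $\rho(t_2)<\rho(t_1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{norm} and \eqref{slope}, there is a constant $L>1$, independent of $\lambda$, such that $\rho(t_2)/\rho(t_1)\leq L\,t_1/t_2$ whenever $t_2<t_1<0$. If $\gamma(t_1)=\gamma(t_2)$, then $t_2/t_1>L$ by Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{param}]
Fix a large $\lambda$. Identify the chart $x_3\neq0$ with $\R^3$ by $(x_0,x_1,x_2)/x_3$. The origin is $Q$, and each ray from $Q$ projects to a point.

The negative half lies in this chart, because $x_3$ has no negative roots. It runs from $Q$ to the point $P(0)$ at infinity, and it projects into $\{v<0\}\cup\{O\}$. The part of the positive half lying in the chart projects into $\{v>0\}$, because the positive half lies over $O$ only at $\hat O$. So {\em no ray from $Q$ meets both halves}. By Lemmas \ref{positive} and \ref{negative}, $P$ is then an embedding of $\R P^1$, except that $r$ branches pass through $\hat O$.

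We now simplify the negative half by an isotopy supported away from $\hat O$. Write it as $\rho(t)\omega(t)$, with $\omega(t)$ on the unit sphere. Choose a strictly increasing positive function $\rho_1$ on $(-\infty,0)$ which agrees with $\rho$ near both ends. By Lemma \ref{negative}, linear interpolation from $\rho$ to $\rho_1$ passes through embedded arcs. Next deform $\rho_1$ to $\kappa\rho_1$, where $\kappa>0$ is small. Both deformations move points along rays, so they avoid the positive half.

Let $B$ be a ball about $Q$, so small that the positive half meets it in a single radially monotone arc. Let $\ell_0$ be the ray from $Q$ to $P(0)$ which the negative half approaches as $t\to0^-$. For small $\kappa$, the part of the negative half outside $B$ is a radially monotone arc in a thin cone about $\ell_0$. It can be pushed onto $\ell_0$ through the region lying over $v\leq0$. Inside $B$, the distance to $Q$ has a single minimum and no other extremum on the curve, so the curve is an unknotted arc in $B$. We may therefore replace the whole negative half by $\ell_0$.

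The ray $\ell_0$ lies over $(u_0,0)$, and on it $h$ has the sign of $h(0^-)$. The positive half arrives at $Q$ tangent to a ray $\ell_1$ over $(u_n,0)$, on which $h$ has the sign of $h(+\infty)$. These two signs are $(-1)^m$ and $(-1)^N$ times the sign of $h(0^+)$. They agree, since $m+N=\mu+1$ is even.

Thus the plane sector between $\ell_0$ and $\ell_1$ projects onto the finite segment from $(u_0,0)$ to $(u_n,0)$. The sector meets the positive half only at its ends. Sliding across it, we replace $\ell_0$ by an arc lying over this segment. By Lemma \ref{positive}, the result is the closure of $D$ described in Section \ref{ortho}, with all infinite rows passing through $\hat O$.

Finally, replace $x_3$ by $x_3+\varepsilon g$. Here $g$ is a polynomial of degree less than $r$ such that the values $g(a_j)/x_1(a_j)$, for the infinite rows $R_j$, increase or decrease with $y_j$ as required. For small $\varepsilon>0$ this separates the branches at $\hat O$ and does not affect the isotopy type elsewhere. We obtain a smooth embedding of $\R P^1$ representing $K^+(D)$ or $K^-(D)$. Its degree is $d\leq M(D)+r+2$.
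\end{proof}

\section{Diagrams and constructions}

\subsection{Drawings with few bends}
To make $M(D)$ small we need few bends, and they must also be spread evenly along the knot. We obtain this from Tamassia's flow model. Drawings with one bend per edge are a familiar topic in graph drawing, see for example \cite{BKRW}, and the count below parallels the bound $c+2$ of Bae and Park \cite{BP} for the arc index. We prove the version that we need.

\begin{lemma}\label{bends}
Let $T$ be a tangle diagram in a rectangle, without closed components. In each of the following cases $T$ can be drawn with horizontal and vertical segments, with vertical ends, and with the strands going straight through the crossings.
\begin{enumerate}
\item[(a)] $T$ is locally trivial and all its ends are on the bottom side. Here each inner edge has at most one bend, and each other edge has at most two.
\item[(b)] $T$ is a long prime diagram with $c'$ crossings. Here there are at most $2c'$ bends, and an initial part of $T$ containing $k$ passages through crossings has at most $k+2$ bends.
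\end{enumerate}
\end{lemma}

\begin{proof}
Add the boundary of the rectangle to $T$, and allow no bends on it. Prescribe right angles at the crossings, on both sides of each end, and inside the four corners of the rectangle. For a face $f$ in the rectangle, let $\delta(f)$ be $4$ minus the number of its right angles.

By Tamassia's theorem, it suffices to distribute bends so that in each face $f$ the convex bends outnumber the reflex ones by $\delta(f)$. A bend is convex for one adjacent face and reflex for the other. So we need an integer flow with demands $\delta$ in the graph dual to $T$.

Give each inner edge capacity $1$. In case (a), give all other edges capacity $2$. In case (b), give the two end edges capacity $0$. Also raise by $1$ the capacity of one inner edge of the left face $f_L$, and of one inner edge of the right face $f_R$. Such edges exist because a prime diagram has no monogons.

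Suppose a set $S$ of faces forms a disk whose boundary has $\nu_+$ convex and $\nu_-$ reflex corners. Euler's formula gives
$$\delta(S)=4-\nu_++\nu_- .$$
In particular the demands have sum zero. If both $S$ and its complement are connected, they are separated by a simple cycle of $T$ or by a simple path of $T$ joining two ends. We check the cut condition in these two cases.

{\em Cycles.} Let the cycle have $\ell$ edges and let $S$ be its inside. Let $\nu_0=\ell-\nu_+-\nu_-$ be the number of crossings at which the cycle goes straight. A circle just outside the cycle meets $T$ in $o=2\nu_++\nu_0$ points, and $o$ is even and positive. We have
$$-\ell\leq\delta(S)=\ell+4-o .$$
The capacity is at least $\ell$, which suffices if $o\geq4$. The value $o=2$ is excluded in case (a). In case (b) it forces the circle to enclose all crossings, by primality. The cycle then consists of the inner edges of $f_L$ and $f_R$, so its capacity is $\ell+2=\delta(S)$.

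{\em Paths.} Let the path pass through $j$ crossings. In case (a), let $S$ be the side which contains no corner of the rectangle. It has two convex corners at the ends, so $|\delta(S)|\leq j+2$. The capacity is $j+3$ if $j\geq1$, and it is $2$ if $j=0$.

In case (b), let $S$ be the left side. It has four convex corners on the boundary of the rectangle, so $|\delta(S)|\leq j$. The capacity is at least $j-1$. If $|\delta(S)|=j$, the path turns the same way at every crossing. It is then the boundary of $f_L$ or of $f_R$, and its capacity is at least $j$.

So the flow exists, and (a) follows. In case (b) there are $2c'-1$ inner edges, and hence at most $2c'+1$ bends. The number of bends is even, since both ends are vertical. The bound for initial parts holds because each inner edge begins at a passage through a crossing.
\end{proof}

\subsection{Knots with $c$ crossings}

\begin{proof}[Proof of Theorem \ref{main}]
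By Lemma \ref{short}, it suffices to prove the bound $\frac74c+\frac{15}2r+4$.

Cut the diagram along the one-sided curve. Whenever a circle meets the diagram in two points and encloses crossings, split off the enclosed part as a local knot. Decompose the local knots further into prime diagrams, and discard pieces with fewer than two crossings. Then $K$ is obtained from a knot $K_0$ by tying in local knots with long prime diagrams $T_1,\dots,T_l$, and these may be slid to any place on $K_0$. If $r=0$, then $K_0$ is the circle. If $r\geq1$, then $K_0$ is given by a locally trivial tangle $T$ with $2r$ ends. We call the crossings of $T,T_1,\dots,T_l$ {\em old}. There are at most $c$ of them, and we may assume there are exactly $c$.

We first draw $K_0$. If $r=0$, take two columns joined by one maximum.

If $r\geq1$, draw $T$ by Lemma \ref{bends}(a), and number its ends $1,\dots,2r$ from left to right. Extend the ends $i$ and $r+i$ downwards to depth $i$ below the rectangle. Join them there by an infinite row, which extends to the right from column $r+i$ and to the left from column $i$. This row crosses exactly the columns $r+j$ with $j>i$, and we let it pass over them.

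These new crossings form a half twist on the $r$ strands running to the right towards $O$. The branches over $O$ are layered in the order of their levels, so they form a second half twist on the same strands. Its sense depends on whether the heights increase or decrease. For one of the two choices the half twists cancel, and what remains is $r$ disjoint arcs in the M\"obius band. For that choice the drawing represents $K_0$.

Now stop the lowest row just to the left of column $r$, and continue both loose ends down to $-\infty$. Take column $r$, oriented upwards, as the first column.

For every $r$, insert small copies of $T_1,\dots,T_l$, drawn by Lemma \ref{bends}(b), one after another into the first column below all existing rows. After a translation we have an orthogonal diagram $D$ with $r$ infinite rows, and $K$ is one of the knots $K^\pm(D)$.

Let $p$ be a point on a column. Let $k$ be the number of passages through old crossings before $p$, and let $\beta$ be the number of bends before $p$. We claim that
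$$\beta\leq k+2+6r .$$
Indeed, each completed $T_i$ has no more bends than passages, and the $T_i$ containing $p$, if there is one, contributes at most two more. If $r=0$, the final row contributes two bends, but only after all the $T_i$ are completed. Each inner edge of $T$ begins at a passage and has at most one bend. The other edges of $T$ have at most $4r$ bends, and the infinite rows account for $2r$.

There are $\beta/2$ rows before $p$. Since maxima and minima alternate, at most $(\beta/2+1)/2$ of these rows are maxima. Hence
$$w(p)\leq\tfrac34\beta+\tfrac12\leq\tfrac34k+2+\tfrac92r .$$

At most $\min(c,2c-k)$ second passages through old crossings come after $p$, and each gives at most one switch. In the drawn half twist, each strand makes one run of overpasses and one run of underpasses, and each run gives at most one switch. Hence
$$\sigma(p)\leq\min(c,2c-k)+2r .$$

The function $\frac34k+\min(c,2c-k)$ is largest at $k=c$, where it equals $\frac74c$. Therefore $M(D)\leq\frac74c+2+\frac{13}2r$, and Theorem \ref{param} gives the bound.
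\end{proof}

\subsection{Knots with few maxima}

\begin{proof}[Proof of Theorem \ref{bridge}]
Let $y$ be the given coordinate. We may assume that the crossings and extrema lie at distinct negative levels. Open the lowest minimum into two ends going down to $-\infty$, and orient the resulting path.

Redraw the path by sweeping upwards, keeping the strands vertical between these levels. At a minimum, start two adjacent columns from a short row. At a maximum, join two adjacent columns by a row. At a crossing, let the strand making the second passage step across its neighbor, along a row which ends just beyond that neighbor.

We obtain an orthogonal diagram $D$ without infinite rows. It has $b$ maxima, $b-1$ minima, and $c$ further rows of weight $1$. Each switch lies on one of these $c$ rows, and each row carries at most one. So each of these rows contributes at most $1$ to $w(p)+\sigma(p)$, whether it comes before or after $p$. Hence $M(D)\leq c+3b-1$, and Theorem \ref{param} applies.

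A two-bridge knot has a reduced alternating $4$-plat diagram. This diagram has the minimal number of crossings, and it has $b=2$.
\end{proof}

\section{A lower bound for the rational degree}

We count critical points, much as Kuiper \cite{Ku} did for trigonometric knots. Some care is needed because a rational curve isotopic to an affine knot need not be affine.

\begin{lemma}\label{crit}
If a knot $K\subset\R^3$ has rational degree $d$, then its bridge number is at most $(3d-2)/2$.
\end{lemma}

\begin{proof}
Let $x=(x_0,\dots,x_3)$ be a parametrization of degree $d$ of a knot isotopic to $K$ in $\R P^3$. This knot is null-homologous, so $d$ is even, and $x/|x|$ embeds $\R P^1$ in $S^3$. The image is one component of the preimage of the knot. The preimage of $K$ consists of two copies of $K$ in disjoint balls, so this component has the knot type of $K$.

For a generic linear form $f$, the function $f(x)/|x|$ is Morse on $\R P^1$. Its critical points are zeros of the Jacobian determinant of the binary forms $f(x)$ and $|x|^2$. This determinant is a nonzero form of degree $(d-1)+(2d-1)$. So a linear height function on $S^3$ has at most $(3d-2)/2$ local maxima on the curve.
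\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $K$ be the connected sum of $n=\lfloor c/3\rfloor$ trefoils. It has a diagram with at most $c$ crossings. By Schubert's theorem \cite{Sc} that the bridge number minus one is additive under connected sum, its bridge number is $n+1$. Lemma \ref{crit} gives $d\geq(2n+4)/3>\frac29c$.
\end{proof}

\begin{remark}\label{open}
Let $d(c)$ be the largest rational degree of a knot in $\R P^3$ with at most $c$ crossings. We have shown that
$$\tfrac29c<d(c)\leq\tfrac74c+11\sqrt c+12 .$$
The exact growth rate remains open. The examples of \cite{Bj} and Theorem \ref{bridge} suggest asking whether $d(c)\leq c+3$. We have neither proved nor disproved this.
\end{remark}

\end{document}
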